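# Orbital stability of finite fermionic crystals: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komech and Kopylova stated that the periodic ground states of a finite crystal in the fermionic Schrödinger–Poisson–Newton model are orbitally stable, under their Jellium and Wiener conditions and a restriction on the wave function. We show that their statement holds for a given crystal size if and only if the last electron shell has exactly one electron or at most one vacancy. In that range we give a short, self-contained proof, which also yields stable ground states for every size. For all other sizes we construct exact solutions that contradict the statement.

## 1. Setting and results

### The model

Let $\mathbb T=\mathbb R^3/N\mathbb Z^3$, $\Gamma=\mathbb Z^3/N\mathbb Z^3$, $\Xi=\frac{2\pi}N\mathbb Z^3$ and $\nu=N^3$. For $\xi\in\Xi$ write $\hat f(\xi)=\int_{\mathbb T}e^{i\xi\cdot x}f\,dx$. An ion has mass $M>0$ and a real charge density $\sigma\in C^2(\mathbb T)$ with $\int\sigma=\mathsf eZ>0$, where $\mathsf e>0$ is the elementary charge.

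A state is $X=(\psi,q,p)$, with $\psi\in H^1(\mathbb T^\nu)$ antisymmetric, $q=(q_n)_{n\in\Gamma}\in\mathbb T^\nu$ and $p\in\mathbb R^{3\nu}$. The distance between states is
$$d(X,X')=\|\psi-\psi'\|_{H^1}+|q-q'|+|p-p'|.$$
Let $\mathcal M$ be the set of states with $\|\psi\|_{L^2}^2=Z$. Inner products are antilinear in the first argument. Put
$$H=-\tfrac12\sum_j\Delta_{x_j},\qquad \Pi=-i\sum_j\nabla_{x_j},\qquad f^\otimes=\sum_jf(x_j).$$
The charge density is $\rho=\rho^i+\rho^e$, where
$$\rho^i(x)=\sum_{n\in\Gamma}\sigma(x-n-q_n),\qquad \rho^e(x)=-\mathsf e\nu\int|\psi(x,x_2,\dots,x_\nu)|^2dx_2\cdots dx_\nu .$$
The potential is $\Phi=G\rho$, where $G=(-\Delta)^{-1}$ on functions of mean zero and $G1=0$. The equations, understood in Duhamel form, are
$$i\dot\psi=(H-\mathsf e\Phi^\otimes)\psi,\qquad M\dot q_n=p_n,\qquad \dot p_n=-\int\nabla\Phi(x)\,\sigma(x-n-q_n)\,dx.\tag{1}$$
The energy and the total momentum are
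$$E=\langle\psi,H\psi\rangle+\frac12\int\rho\,G\rho+\frac{|p|^2}{2M},\qquad P=\langle\psi,\Pi\psi\rangle+\sum_np_n .$$

The Jellium and Wiener conditions of [1] are:

- **(J)** $\hat\sigma=0$ on $2\pi\mathbb Z^3\setminus\{0\}$. Equivalently, $\sum_n\sigma(x-n)\equiv\mathsf eZ$.
- **(W)** In each nonzero class $\theta\in\Xi/2\pi\mathbb Z^3$, the vectors $\xi\in\theta$ with $\hat\sigma(\xi)\ne0$ span $\mathbb R^3$. Equivalently, $\sum_{\xi\in\theta}|\hat\sigma(\xi)|^2\,\xi\otimes\xi/|\xi|^2>0$.

### Ground states

Let $e_k=N^{-3/2}e^{ik\cdot x}$. For $K\subset\Xi$ with $|K|=\nu$, let $\Psi_K=\bigwedge_{k\in K}e_k$ be the normalized Slater determinant, with $\Xi$ ordered once and for all. These functions form an orthonormal eigenbasis of $H$, with eigenvalues $\frac12\sum_{k\in K}|k|^2$. Let $\omega_0$ be the least eigenvalue, and call $K$ *minimal* if it attains $\omega_0$.

Let $k_F$ be the least radius for which $\{|k|\le k_F\}$ contains at least $\nu$ points of $\Xi$. A minimal set consists of all points with $|k|<k_F$ and any $\ell$ of the $s$ points of the *shell* $|k|=k_F$. The numbers $1\le\ell\le s$ depend only on $N$. The shell is *closed* if $\ell=s$.

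Following [1, (3.6)–(3.7)], call $\psi_0$ *admissible* if
$$\psi_0=\sum_{K\in\mathcal K}c_K\Psi_K,\qquad c_K\neq0,\qquad\sum_K|c_K|^2=Z,$$
where $\mathcal K$ is a family of minimal sets such that
$$|K\setminus K'|\ge2\quad\text{for distinct }K,K'\in\mathcal K.\tag{2}$$

Put $\mathcal O=\bigcup_{K\in\mathcal K}K$ and $z_k=\sum_{K\ni k}|c_K|^2$, so that $\sum_kz_k=Z\nu$. For any orthonormal family $(\phi_k)_{k\in\mathcal O}$,
$$\psi=\sum_Kc_K\bigwedge_{k\in K}\phi_k\quad\Longrightarrow\quad \|\psi\|_{L^2}^2=Z,\qquad\rho^e=-\mathsf e\sum_kz_k|\phi_k|^2.\tag{3}$$
Indeed, a cross term survives integration over $\nu-1$ variables only if the two determinants share $\nu-1$ orbitals, which (2) excludes.

In particular, $\psi_0$ has $\rho^e\equiv-\mathsf eZ$. So under (J) we have $\rho=0$ and $E=\omega_0Z$ on the orbit
$$\mathcal S=\{(e^{i\alpha}\psi_0,\bar r,0):\ \alpha\in\mathbb R,\ r\in\mathbb T\},\qquad\bar r=(r,\dots,r).$$
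A set is *stable* if for every $\varepsilon>0$ there is $\delta>0$ such that solutions starting in $\mathcal M$ within $\delta$ of the set stay within $\varepsilon$ of it for all $t\in\mathbb R$.

### Previous work

The main theorem of Komech and Kopylova [1, Theorem 1.2] is the following assertion.

> **(KK)** Under (J) and (W), the orbit $\mathcal S$ is stable for every admissible $\psi_0$.

Their argument obtains the conservation laws by Galerkin approximation. It then follows the scheme of [4]: it computes the Hessian of $E$ and its kernel, proves positivity normal to $\mathcal S$, and bounds the cubic remainder. The goal is the estimate
$$E(X)-\omega_0Z\ge c\,d(X,\mathcal S)^2\qquad\text{for }X\in\mathcal M\text{ near }\mathcal S.\tag{4}$$
The same method is used for the one-particle model in [2] and in the survey [3]. I know of no other proof.

The argument contains an error. The expansion [1, (5.1)] uses $E'=0$ on $\mathcal S$, but the $\psi$-derivative of $E$ there is $2\omega_0\psi$, which is nonzero for $N\ge2$. The second variation on $\mathcal M$ therefore contains $H-\omega_0$ rather than $H$, and this operator vanishes on the whole lowest eigenspace.

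### What is new

Call a minimal set $K$ *round* if there is $v\in\mathbb R^3$ such that
$$|k-v|<|k'-v|\qquad\text{for all }k\in K,\ k'\in\Xi\setminus K.$$
For a closed shell take $v=0$. Round sets exist for every $N$: take a small generic $v$ and occupy the $\ell$ shell points with the largest $k\cdot v$.

**Theorem A.** *Assume (J) and (W), and let $\psi_0=\sqrt Z\,\Psi_K$ with $K$ round. Then $\mathcal S$ is stable. More precisely, if $X(0)\in\mathcal M$ and $d_0=d(X(0),\mathcal S)$ is small, then*
$$\sup_{t\in\mathbb R}d(X(t),\mathcal S)\le C\sqrt{d_0}.$$
*If the shell is closed, then (4) holds and the bound improves to $Cd_0$.*

**Theorem B.** *Assume (J).*

1. *If $\psi_0$ is admissible and $|\mathcal K|\ge2$, then $\mathcal S$ is unstable.*
2. *For $N=4$ there is also a single determinant $\psi_0=\sqrt Z\,\Psi_K$, with $K$ minimal, whose orbit is unstable.*

**Corollary C.** *Fix $N$ and any $\sigma$ satisfying (J) and (W). Then (KK) is true if and only if $\min(\ell,s-\ell)\le1$.*

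*Proof.* Suppose $\min(\ell,s-\ell)\le1$. Distinct minimal sets then differ in one point, so an admissible $\psi_0$ is a single determinant. Its set $K$ is round. Take $v=0$ if $\ell=s$, take $v=\tau k$ if $k$ is the only occupied shell point, and take $v=-\tau k$ if $k$ is the only vacant one, with $\tau>0$ small. So Theorem A applies.

Otherwise, exchange two occupied shell points for two vacant ones. This gives two minimal sets satisfying (2), and Theorem B(1) applies. ∎

For $N=1,2,3,4$ one has $(\ell,s)=(1,1),(1,12),(8,8),(7,24)$. Thus **(KK) as stated is false, first at $N=4$**, and cannot be proved in that generality. Theorem A compares with [1] as follows.

- It proves (KK), with unchanged hypotheses and conclusion, for every $N$ for which (KK) is true.
- One could read [1, (3.7)] as imposing (2) on all minimal sets, whether or not they occur in $\psi_0$. That says exactly that the shell is closed. Under this reading, Theorem A proves the whole theorem of [1], together with (4).
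- It covers every case in which (4) is true. Indeed, if $2\le\ell\le s-2$, every admissible $\psi_0$ is a limit of admissible functions outside its orbit: change the phase of one coefficient or, for a single determinant, mix in a doubly exchanged one. These states also have energy $\omega_0Z$, so (4) fails.

Sections 2 and 3 contain the complete proof of Theorem A, including the construction of the flow. No result of [1] is used. There is no Galerkin approximation and no Hessian, and the only Taylor expansion is that of finitely many scalar exponentials. Section 3 ends with a replacement for (KK) that holds for every admissible $\psi_0$. Section 4 is needed only for the counterexamples. I do not classify all the non-round single determinants.

## 2. The flow

Constants $c,C>0$ may depend on the fixed data, but not on the state or on time.

**Lemma 1.** *For $X(0)\in\mathcal M$, system (1) has a unique global solution that is continuous in the metric $d$. It conserves $\|\psi\|_{L^2}$, $E$ and $P$.*

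*Proof.* Apply the embeddings $H^1(\mathbb T)\subset L^4$ and $H^2(\mathbb T)\subset L^\infty\cap W^{1,4}$ in one variable, and integrate over the others. With the Hölder and Minkowski inequalities this gives
$$\Big\|\int\bar\psi\varphi\,dx_2\cdots dx_\nu\Big\|_{L^2}\le C\|\psi\|_{H^1}\|\varphi\|_{H^1},\qquad\|f^\otimes\psi\|_{H^1}\le C\|f\|_{H^2}\|\psi\|_{H^1}.$$
Hence $\rho\in L^2$, $\Phi\in H^2$, $\Phi^\otimes\psi\in H^1$ and the forces are Lipschitz functions of $X$ on bounded sets.

For $\chi=e^{itH}\psi$, the first equation becomes $\dot\chi=i\mathsf e\,e^{itH}\Phi^\otimes\psi$. After lifting $q$ to $\mathbb R^{3\nu}$, we have an ordinary differential equation for $(\chi,q,p)$ in $H^1\times\mathbb R^{6\nu}$. Picard's theorem gives a unique $C^1$ solution, which continues as long as $\|\psi\|_{H^1}+|p|$ stays bounded.

For $A=1,\Pi,H$, the form $\langle\psi,A\psi\rangle=\langle\chi,A\chi\rangle$ is bounded on $H^1$. It can therefore be differentiated directly, and its derivative is $2\operatorname{Re}\langle A\psi,i\mathsf e\Phi^\otimes\psi\rangle$. In the three cases this equals
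$$0,\qquad-\int\rho^e\nabla\Phi,\qquad I_t(\Phi),\qquad\text{where}\quad I_t(f)=\mathsf e\int\nabla f^\otimes\cdot\operatorname{Im}(\bar\psi\nabla\psi).$$
So the $L^2$ norm is conserved, and $\dot P=-\int\rho\,\nabla G\rho=0$.

Next, $\psi\in C(H^1)\cap C^1(H^{-1})$. For fixed real $f\in H^2$ we therefore have $\frac d{dt}\int f\rho^e=-2\mathsf e\operatorname{Re}\langle f^\otimes\psi,\dot\psi\rangle=-I_t(f)$, and so
$$\frac d{dt}\int f\rho=-I_t(f)+\sum_n\dot q_n\cdot\int\nabla f(x)\,\sigma(x-n-q_n)\,dx.$$
The right side is jointly continuous in $t$ and $f\in H^2$. The increment of $\frac12\int\rho\,G\rho$ between $t$ and $t'$ is $\int f\,(\rho(t')-\rho(t))$ with $f=\frac12(\Phi(t)+\Phi(t'))$. Hence
$$\frac d{dt}\,\frac12\int\rho\,G\rho=-I_t(\Phi)-\sum_n\dot q_n\cdot\dot p_n .$$
This cancels the derivatives of the two kinetic energies, so $\dot E=0$. Finally, $E$ and $\|\psi\|_{L^2}$ bound $\|\psi\|_{H^1}+|p|$, so the solution is global. ∎

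## 3. Stability

On $\mathcal M$ the excess energy is a sum of three nonnegative terms:
$$\mathcal E:=E-\omega_0Z=\langle\psi,(H-\omega_0)\psi\rangle+\frac1{2N^3}\sum_{\xi\ne0}\frac{|\hat\rho(\xi)|^2}{|\xi|^2}+\frac{|p|^2}{2M}.\tag{5}$$
We use them one at a time. The first locates the electrons. Once the electrons are located, the second locates the ions.

By (W), choose in each nonzero class $\theta$ three linearly independent vectors at which $\hat\sigma\ne0$. Let $B$ be the finite set of all chosen vectors. Put $a(q)=\min_r|q-\bar r|$.

**Lemma 2.** *There is $\delta_0>0$ such that $a(q)\le\delta_0$ implies $a(q)\le C\sum_{\xi\in B}|\hat\rho^i(\xi)|$.*

*Proof.* Write $q_n=r+\kappa_n$, choosing $r$ and $\kappa\in\mathbb R^{3\nu}$ to minimize $|\kappa|$. Then $|\kappa|=a(q)$ and $\sum_n\kappa_n=0$. The sum $\hat\kappa(\theta)=\sum_ne^{i\xi\cdot n}\kappa_n$ depends only on the class $\theta$ of $\xi$, and $\hat\kappa(0)=0$.

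For $\xi\in B\cap\theta$ we have $\sum_ne^{i\xi\cdot n}=0$, so
$$\frac{e^{-i\xi\cdot r}\hat\rho^i(\xi)}{\hat\sigma(\xi)}=\sum_ne^{i\xi\cdot n}\big(e^{i\xi\cdot\kappa_n}-1\big)=i\xi\cdot\hat\kappa(\theta)+O(|\kappa|^2).$$
The three numbers $\xi\cdot\hat\kappa(\theta)$ determine $\hat\kappa(\theta)$. Fourier inversion on $\Gamma$ then gives $|\kappa|\le C\sum_B|\hat\rho^i(\xi)|+C|\kappa|^2$. For small $\delta_0$ the last term is absorbed. ∎

The linear term in this calculation is the one that appears in [1, Lemma 5.1].

**Proof of Theorem A.** Let $v$ be as in the definition of roundness, with $v=0$ for a closed shell. Put $P_0=Z\sum_{k\in K}k$. By Lemma 1, the quantity
$$L=\mathcal E+|v|\big(\sqrt{\mathcal E}+|P-P_0|\big)$$
is conserved. For a closed shell it is just $\mathcal E$. Let $X\in\mathcal M$. By (5), $|p|\le C\sqrt{\mathcal E}\le C\sqrt L$.

*Electrons.* Write $\psi=\sum_{K'}b_{K'}\Psi_{K'}$ and set
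$$\lambda_{K'}=\frac12\sum_{k\in K'}|k-v|^2-\frac12\sum_{k\in K}|k-v|^2.$$
Roundness gives $\lambda_{K'}>0$ for $K'\ne K$. The ratio $\lambda_{K'}/(1+\sum_{K'}|k|^2)$ exceeds $1/4$ for all but finitely many $K'$, so it has a positive lower bound over $K'\ne K$. Therefore
$$c\|\psi-b_K\Psi_K\|_{H^1}^2\le\sum_{K'}\lambda_{K'}|b_{K'}|^2=\langle\psi,(H-\omega_0)\psi\rangle-v\cdot\Big(P-P_0-\sum_np_n\Big)\le CL.$$
Also $0\le\sqrt Z-|b_K|\le\|\psi-b_K\Psi_K\|_{L^2}$. So for some $\alpha$,
$$\|\psi-e^{i\alpha}\psi_0\|_{H^1}\le C\sqrt L.\tag{6}$$

*Ions.* Let $\xi\in B$. The coefficient $\hat\rho^e(\xi)=-\mathsf e\langle\psi,\sum_je^{i\xi\cdot x_j}\psi\rangle$ is a bounded quadratic form on $L^2$, and it vanishes at $e^{i\alpha}\psi_0$. So (6) gives $|\hat\rho^e(\xi)|\le C\sqrt L$. By (5), $|\hat\rho(\xi)|\le C\sqrt L$. Subtracting, $|\hat\rho^i(\xi)|\le C\sqrt L$. Lemma 2 now gives $a(q)\le C\sqrt L$ if $a(q)\le\delta_0$. Altogether,
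$$d(X,\mathcal S)\le C\sqrt{L(X)}\qquad\text{whenever }d(X,\mathcal S)\le\delta_0.\tag{7}$$
For $v=0$ this is (4).

*Conclusion.* On $\mathcal S$ we have $(H-\omega_0)\psi=0$, $\rho=0$, $p=0$ and $P=P_0$. Since $\rho\in L^2$ and $P$ are Lipschitz on bounded sets, (5) gives $\mathcal E(X(0))\le Cd_0^2$, and $L(X(0))\le C(d_0^2+|v|d_0)$. For small $d_0$, estimate (7) and the conservation of $L$ prevent the continuous function $d(X(t),\mathcal S)$ from reaching $\delta_0$. So (7) holds at all times, which gives both bounds. ∎

Using momentum together with energy is a standard device; see [5].

The same estimates show what remains true for every admissible $\psi_0$ and every $N$.

**Proposition D.** *Assume (J), and let $\psi_0$ be admissible.*

1. *The set $\mathcal Z=\{X\in\mathcal M:\mathcal E(X)=0\}\supset\mathcal S$ of all ground states is stable.*
2. *Suppose that (W) holds using only vectors with $|\xi|>2k_F$, as it does when $\hat\sigma\neq0$ off $2\pi\mathbb Z^3$. If $X(0)\in\mathcal M$ and $d_0=d(X(0),\mathcal S)$ is small, then $a(q(t))+|p(t)|\le Cd_0$ for all $t$.*

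*Proof.* Let $\psi_*$ be the projection of $\psi$ on the finite-dimensional space $\ker(H-\omega_0)$. By (5) and the spectral gap, $\|\psi-\psi_*\|_{H^1}+|p|\le C\sqrt{\mathcal E}$.

(1) We argue as Cazenave and Lions do in [6]. By the last bound, every sequence in $\mathcal M$ with $\mathcal E\to0$ has a subsequence converging to a point of $\mathcal Z$. In particular, $\mathcal Z$ is compact. If $d(X_j(0),\mathcal Z)\to0$, then $\mathcal E(X_j(t_j))=\mathcal E(X_j(0))\to0$ for any times $t_j$. Hence $d(X_j(t_j),\mathcal Z)\to0$.

(2) Choose $B$ inside $\{|\xi|>2k_F\}$. All momenta in $\psi_*$ have length at most $k_F$, so the form $\hat\rho^e(\xi)$ vanishes at $\psi_*$ for $\xi\in B$. The step *Ions*, with $\psi_*$ in place of $e^{i\alpha}\psi_0$, gives $a(q)\le C\sqrt{\mathcal E}\le Cd_0$ whenever $a(q)\le\delta_0$. Conclude by continuity, as before. ∎

## 4. Counterexamples

Under (J), a potential with the period of the lattice exerts no force on the ions. We construct small self-consistent potentials of this kind. They shift the frequencies of different orbitals by different amounts, and over a long time this carries $\psi$ away from $\mathcal S$. These solutions are quantum analogues of the Bernstein–Greene–Kruskal waves of plasma physics; compare [8].

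### 4.1. Solutions with resting ions

Let $V(x,t)$ be real, $\mathbb Z^3$-periodic in $x$ and of mean zero. Suppose that orthonormal functions $\phi_k\in C(\mathbb R,H^2)\cap C^1(\mathbb R,L^2)$, $k\in\mathcal O$, satisfy
$$i\dot\phi_k=(-\tfrac12\Delta+V)\phi_k,\qquad-\Delta V=\mathsf e^2\sum_kz_k\big(|\phi_k|^2-N^{-3}\big).\tag{8}$$
Define $\psi$ by (3). Then $(\psi,0,0)$ is a solution of (1) in $\mathcal M$. Indeed, (3) and (J) give $\Phi=-V/\mathsf e$, so the Schrödinger equation holds. The Fourier support of $\nabla\Phi$ lies in $2\pi\mathbb Z^3\setminus\{0\}$, where $\hat\sigma=0$, so the forces vanish.

To solve (8), work on the circle $y\in\mathbb R/2\pi\mathbb Z$. Write $D=-i\partial_y$, and let $[f]$ denote the mean of $f$. Let $Y^m$ be the space of real, even, mean-zero functions in $H^m$.

Fix $\beta_0\in\mathbb R$, not a nonzero integer. For $(w,\beta)\in Y^2\times\mathbb R$ near $(0,\beta_0)$ there are $u\in H^2$ and $\mu\in\mathbb R$, depending smoothly on $(w,\beta)$, with
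$$(D^2-\beta D+w)u=\mu u,\qquad[|u|^2]=1,\qquad(u,\mu)=(1,0)\ \text{ at }w=0.\tag{9}$$
This follows from the implicit function theorem in the space of functions with real Fourier coefficients. The linearization is $(f,\lambda)\mapsto((D^2-\beta_0D)f-\lambda,\,2[f])$, which is invertible because $j(j-\beta_0)\ne0$ for integers $j\ne0$. Since $u$ has real Fourier coefficients, $|u|^2-1\in Y^2$, and $[u]>0$ for small $w$.

Let a prime denote the derivative at $w=0$ in the direction $\cos jy$, $j\ge1$. Differentiating (9) gives
$$u'=-\frac{e^{ijy}}{2j(j-\beta)}-\frac{e^{-ijy}}{2j(j+\beta)},\qquad(|u|^2)'=\frac{2\cos jy}{\beta^2-j^2}.\tag{10}$$
Taking the mean of (9) gives $\mu[u]=[w(u-1)]$. Hence, if $w=\epsilon\cos y+o(\epsilon)$ and $\beta\to\beta_0$, then
$$\mu=\frac{\epsilon^2}{2(\beta_0^2-1)}+o(\epsilon^2).\tag{11}$$

Now take $g\in2\pi\mathbb Z^3\setminus\{0\}$ and $\Omega\in\mathbb R$. Put $y=g\cdot x-\Omega t$ and $\beta_k=2(\Omega-k\cdot g)/|g|^2$, and let $(u_k,\mu_k)$ solve (9) with $\beta=\beta_k$. Direct substitution shows that
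$$V=\tfrac12|g|^2w(y),\qquad\phi_k=e^{-it(|k|^2+|g|^2\mu_k)/2}\,e_k(x)\,u_k(y)\tag{12}$$
satisfy the first equation in (8). The second becomes
$$D^2w-\gamma\sum_kz_k(|u_k|^2-1)=0,\qquad\gamma=\frac{2\mathsf e^2}{N^3|g|^4}.\tag{13}$$

### 4.2. Proof of Theorem B(1)

We use the Crandall–Rabinowitz theorem [7, Theorem 1.7] in the following form.

> Let $F(w,b)$ be a smooth map between real Banach spaces, defined near $(0,b_*)$, with $b\in\mathbb R$ and $F(0,b)=0$. Suppose that $F_w(0,b_*)$ has the one-dimensional kernel $\mathbb Rw_0$, and that its range has codimension one and does not contain $F_{wb}(0,b_*)w_0$. Then $F$ has zeros $(w_\epsilon,b_\epsilon)$ with $w_\epsilon=\epsilon w_0+o(\epsilon)$ and $b_\epsilon\to b_*$ as $\epsilon\to0$.

*Choice of parameters.* Take distinct $K,K'\in\mathcal K$ and $k_*\in K\setminus K'$. Choose $g_0\in2\pi\mathbb Z^3$ with $(k-k_*)\cdot g_0\ne0$ for all $k\in\mathcal O\setminus\{k_*\}$. Let $g=Rg_0$, where $R$ is a large integer. The constants below do not depend on $R$.

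For large $R$ the sets $k+\mathbb Zg$, $k\in\mathcal O$, are disjoint. They contain the Fourier supports of the orbitals (12), which are therefore orthonormal.

Use $b=\beta_{k_*}$ as the parameter in place of $\Omega$, and let $1<b\le1+R^{-2}$. For $k\ne k_*$, the difference $\beta_k-b=2(k_*-k)\cdot g/|g|^2$ is a fixed nonzero multiple of $1/R$. So for large $R$ all $\beta_k$ lie in $(\frac12,\frac32)\setminus\{1\}$, and the numbers $h_k=(\beta_k^2-1)^{-1}$ satisfy
$$h_{k_*}\ge R^2/3,\qquad|h_k|\le CR\quad(k\ne k_*).\tag{14}$$

*Bifurcation.* Let $F(w,b)\in Y^0$ be the left side of (13), with $w\in Y^2$. By (10), $F_w(0,b)$ multiplies $\cos jy$ by
$$\Lambda_j(b)=j^2-2\gamma\sum_k\frac{z_k}{\beta_k^2-j^2}.$$
For $j\ge2$ we have $\Lambda_j\ge j^2$. For $j=1$, we have $\Lambda_1\to-\infty$ as $b\downarrow1$. Since $\gamma=O(R^{-4})$, we also have $\Lambda_1(1+R^{-2})=1-O(R^{-2})>0$. So $\Lambda_1$ has a zero $b_*\in(1,1+R^{-2})$. Moreover,
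$$\frac{d\Lambda_1}{db}=4\gamma\sum_kz_k\beta_kh_k^2>0.$$
Fix a large $R$. The bifurcation theorem applies with $w_0=\cos y$, and gives solutions $(\psi_\epsilon(t),0,0)$ of (1). Since $u_k\to1$ in $H^2$, we have $\psi_\epsilon(0)\to\psi_0$ in $H^1$.

*Drift.* By (11) and (14), for small $\epsilon\ne0$,
$$\tau_\epsilon:=\sum_{k\in K}\mu_k-\sum_{k\in K'}\mu_k\ \ge\ \frac{\epsilon^2}2\Big(\frac{R^2}3-CR\Big)+o(\epsilon^2)>0.$$
Because the Fourier supports are disjoint,
$$\frac{\langle\Psi_K,\psi_\epsilon(t)\rangle}{c_K}=e^{-i\omega_0t}\prod_{k\in K}[u_k]\,e^{-it|g|^2\mu_k/2},$$
and likewise for $K'$. At time $t_\epsilon=2\pi/(|g|^2\tau_\epsilon)$ these two complex numbers point in opposite directions. For any $\alpha$, one of them is then at distance at least $1$ from $e^{i\alpha}$. Hence
$$\min_\alpha\|\psi_\epsilon(t_\epsilon)-e^{i\alpha}\psi_0\|_{L^2}\ge\min(|c_K|,|c_{K'}|).$$
The right side is positive and independent of $\epsilon$, so $\mathcal S$ is unstable. ∎

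### 4.3. Proof of Theorem B(2)

Let $N=4$, and write $k=\frac\pi2m$ with $m\in\mathbb Z^3$. Let $K$ consist of the 57 points with $|m|^2\le5$, the two points $m=\pm(2,1,1)$, and any five points with $|m|^2=6$ and $|m_1|=1$. This set is minimal, and $z_k=Z$ for all $k\in K$.

Take $g=(2\pi,0,0)$ and $\Omega=0$, so that $y=2\pi x_1$, $V=2\pi^2w$ and $\beta_k=-m_1/2$. For $|m_1|\le1$ use the orbitals (12). The remaining twelve points have $m_1=\pm2$ and form six pairs $\{k,-k\}$.

For these points, consider $D^2+w$ on functions with $f(y+2\pi)=-f(y)$. Let $f_1$ and $f_2$ be its lowest even and lowest odd real eigenfunctions, with $[f_i^2]=1$ and eigenvalues $\lambda_1,\lambda_2$. At $w=0$ they are $\sqrt2\cos\frac y2$ and $\sqrt2\sin\frac y2$. Each eigenvalue is simple in its parity class, so, as in (9), everything depends smoothly on small $w\in Y^2$. For $m_1=\pm2$ set
$$\phi_k=\frac{e^{i(k_2x_2+k_3x_3)-it(k_2^2+k_3^2)/2}}{\sqrt{2N^3}}\Big(\sqrt{1+\epsilon_k}\,e^{-2\pi^2i\lambda_1t}f_1\pm i\sqrt{1-\epsilon_k}\,e^{-2\pi^2i\lambda_2t}f_2\Big),$$
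where $\epsilon_k=\epsilon$ for $m=\pm(2,1,1)$ and $\epsilon_k=0$ otherwise.

These functions solve the first equation in (8), and they equal $e_k$ when $w=0$ and $\epsilon=t=0$. The 64 orbitals are orthonormal. Indeed, two Fourier supports can meet only for the points $(2,m_2,m_3)$ and $(-2,m_2,m_3)$ with $m_2^2+m_3^2\le1$. There $\epsilon_k=0$, and the two orbitals are orthogonal.

In $|\phi_k|^2+|\phi_{-k}|^2$ the cross terms cancel. So the second equation in (8) becomes
$$D^2w-\gamma Z\Big(\sum_{k\in K,\ |m_1|\le1}(|u_k|^2-1)+6(f_1^2+f_2^2-2)+\epsilon(f_1^2-f_2^2)\Big)=0.\tag{15}$$
Differentiate the eigenvalue equations at $w=0$ in the direction $\cos jy$. The derivative of $e^{-iy/2}(f_1+if_2)/\sqrt2$ is the function $u'$ of (10) with $\beta=-1$, with its second term omitted when $j=1$. Hence
$$(f_1^2+f_2^2)'=-\cos y\quad(j=1),\qquad(f_1^2+f_2^2)'=-\frac{4\cos jy}{j^2-1}\quad(j\ge2).$$
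Together with (10), this shows that the $w$-derivative of (15) at $(w,\epsilon)=(0,0)$ multiplies $\cos jy$ by a number $\Lambda_j\ge j^2$. It is therefore an isomorphism $Y^2\to Y^0$.

At $w=0$ we have $f_1^2-f_2^2=2\cos y$. The implicit function theorem thus gives solutions $w=\epsilon\eta\cos y+o(\epsilon)$ of (15), with $\eta=2\gamma Z/\Lambda_1>0$. The corresponding solutions of (1) satisfy $\psi_\epsilon(0)\to\psi_0$ in $H^1$. By first-order perturbation of the eigenvalues,
$$\lambda_1-\lambda_2=[2w\cos y]+o(\epsilon)=\epsilon\eta+o(\epsilon)\ne0.$$

At time $t_\epsilon=(2\pi|\lambda_1-\lambda_2|)^{-1}$ the relative sign of $f_1$ and $f_2$ is reversed. Up to a phase, the orbital with $m=(2,1,1)$ is then within $o(1)$ of the plane wave with $m=(-2,1,1)$, which does not belong to $K$. So one column of the matrix $(\langle e_k,\phi_{k'}(t_\epsilon)\rangle)_{k,k'\in K}$ tends to zero, and
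$$\langle\psi_0,\psi_\epsilon(t_\epsilon)\rangle=Z\det\big(\langle e_k,\phi_{k'}(t_\epsilon)\rangle\big)\to0.$$
The $L^2$ distance from $\psi_\epsilon(t_\epsilon)$ to $\{e^{i\alpha}\psi_0\}$ therefore tends to $\sqrt{2Z}$, and $\mathcal S$ is unstable. ∎
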